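\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym,bm}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{H}}
\newcommand{\CP}{\mathbf{P}}
\newcommand{\LX}{\mathcal{L}_X}

\begin{document}
\title{The hyperholomorphic line bundle of a quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A circle action which rotates two of the K\"ahler forms of a hyperk\"ahler manifold determines, by work of Haydys \cite{Hay}, a hyperholomorphic connection on the prequantum line bundle of the third. The main result of Hitchin's paper \cite{H} concerns quotients and has two parts. The bundle descends to any hyperk\"ahler quotient which inherits the action \cite[Theorem 2]{H}, and for a linear quotient of flat space it is the bundle associated to the level set by a character, with the canonical connection \cite[Theorem 4]{H}. Hitchin obtains the first part by rescaling a hermitian metric on a holomorphic bundle over the zero set of the complex moment map. For the second he uses the Atiyah--Ward correspondence, the quotient of twistor space by the complexified group, and the meromorphic connection of \cite{NJH}.

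Here both parts are read off from one identity between real 1-forms, found by splitting the generator of the circle action into components along and orthogonal to the group orbits. No complex structure enters the argument. To make the account complete we first prove Haydys's theorem, by taking one exterior derivative. This replaces the Levi-Civita connection and Lefschetz operators of \cite{NJH} and the Nijenhuis tensor computations of \cite{Kor}. The whole proof is in Section 2, and the only result quoted is the quotient construction itself. Section 3 is a supplement which recovers the holomorphic forms of descent used in \cite{H}.

The closest earlier work is that of Korman \cite[Section 3.1]{Kor}, who pushes the connection down by differentiating along horizontal lifts. Our descent is the same operation, and for the first part taken alone the saving over his argument is small: we do without the complex structure and the separate descent of the form $\iota_X\omega_1$. The larger savings are in Haydys's theorem and in the linear case, where all the twistor theory is removed. The use of the 1-form dual to the generator, and its splitting in the case of a circle quotient of a hyperk\"ahler cone, go back to \cite[Section 2]{Hay}. The descent of a prequantum bundle, whose proof we include, is due to Guillemin and Sternberg \cite{GS}.

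\section{The Riemannian viewpoint}

\subsection{The connection}\label{defs}

Let $(M,g)$ be hyperk\"ahler, with complex structures $I,J,K=IJ$ and K\"ahler forms $\omega_1=g(I\cdot,\cdot)$, $\omega_2=g(J\cdot,\cdot)$, $\omega_3=g(K\cdot,\cdot)$. Suppose that a circle acts, fixing $\omega_1$ and acting on $\omega_2+i\omega_3$ with weight $n\ne0$. We write $X$ for $1/n$ times the generator, so that in every case
\begin{equation}\label{rot}
\LX\omega_1=0,\qquad \LX\omega_2=-\omega_3,\qquad \LX\omega_3=\omega_2.
\end{equation}
For a vector field $W$ put $W^\flat=g(W,\cdot)$.

\begin{thm}[Haydys]\label{hay}
The form $F=\omega_1-dX^\flat$ has type $(1,1)$ for each of $I,J,K$.
\end{thm}

\begin{prf}
The form $\beta_j=X^\flat+i\,\iota_X\omega_j$ has type $(1,0)$ for the $j$th complex structure, so $d\beta_j$ has no $(0,2)$ part. By Cartan's formula $F+d\beta_j=\omega_1+i\LX\omega_j$, and for $j=1,2,3$ this is
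$$\omega_1,\qquad -i(\omega_3+i\omega_1),\qquad \omega_1+i\omega_2.$$
These have type $(1,1)$ for $I$, $(2,0)$ for $J$ and $(2,0)$ for $K$ respectively. So $F$ has no $(0,2)$ part in any of the three structures and, being real, no $(2,0)$ part.
\end{prf}

The condition $F(I\cdot,\cdot)+F(\cdot,I\cdot)=0$ is linear in $I$, so $F$ has type $(1,1)$ for the whole 2-sphere of complex structures.

Now let $L$ be a prequantum line bundle for $\omega_1$. This means that $L$ is hermitian and that its unit circle bundle $P$ has a real connection form $\alpha$ with $d\alpha=\omega_1$. (We omit pull-backs from $M$ to $P$, and a unit section $s$ has covariant derivative $i(s^*\alpha)s$.) The {\it hyperholomorphic line bundle} is $L$ with the connection
\begin{equation}\label{A}
A=\alpha-X^\flat,
\end{equation}
whose curvature is $F$. We denote the covariant derivative of $A$ by $\nabla$.

\begin{ex}
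On flat space $\K^k$ the scalar action $x\mapsto e^{\tau I}x$ has weight $2$. Hence $X=\frac12Ix$ and $X^\flat=\frac12\omega_1(x,\cdot)$, which gives $dX^\flat=\omega_1$. If $e^{it}$ is the fibre coordinate on $P=\K^k\times U(1)$, we can take
\begin{equation}\label{flat}
\alpha=dt+X^\flat,\qquad A=dt.
\end{equation}
\end{ex}

\begin{rmk}
Definition (\ref{A}) agrees with that of \cite{H}. If $d\mu=\iota_X\omega_1$ then $d^c\mu=-d\mu\circ I=-X^\flat$. Multiplying the hermitian metric by $e^{2\mu}$ adds $2\partial\mu=d\mu-iX^\flat$ to the prequantum covariant derivative, and the isometry $s\mapsto e^\mu s$ back to the original metric removes the term $d\mu$. In terms of the moment map $\mu'=n\mu$ of the generator itself, $F=\omega_1+\frac1n dd^c\mu'$. The coefficient is printed as $n$ in \cite[Section 2.1]{H}, but $1/n$ is the value which gives $F=0$ in the example, as intended there.
\end{rmk}

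\subsection{Hyperk\"ahler quotients}\label{quotients}

Let a Lie group $G$ act on $M$ preserving $g,I,J,K$, and let $Y_a$ be the vector field of $a\in\lie g$. Let $\nu=(\nu_1,\nu_2,\nu_3)$ be an equivariant moment map, so that $d\langle\nu_j,a\rangle=\iota_{Y_a}\omega_j$. We assume that the quotient is smooth in the usual sense that $G$ acts freely and properly on $N=\nu^{-1}(0)$.

The quotient construction \cite{HKLR} says the following. The set $N$ is a submanifold and $q:N\to\bar M=N/G$ is a principal $G$-bundle. The orthogonal complement $H\subset TN$ of the orbit directions is preserved by $I,J,K$. The structure on $\bar M$ for which $q_*:H\to T\bar M$ is a quaternionic isometry at each point is hyperk\"ahler, and $q^*\bar\omega_j=\omega_j|_N$. The distribution $H$ is called the {\it canonical connection}.

We make the same two assumptions as \cite[Section 2.4]{H}. The first is that the circle commutes with $G$ and preserves $N$, so that it acts on $\bar M$. Then $X$ projects to a vector field $\bar X$, which satisfies (\ref{rot}) because $q^*$ is injective on forms. On $N$ we write
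$$X=X_H+X_V,$$
with $X_H$ in $H$ and $X_V$ tangent to the orbits. The second is that the action of $G$ has the prequantum lift to $P$: an action by bundle automorphisms which preserves $\alpha$ and whose generators, still called $Y_a$, satisfy
\begin{equation}\label{lift}
\alpha(Y_a)=-\langle\nu_1,a\rangle.
\end{equation}
We then have bundles $\bar P=(P|_N)/G$ and $\bar L=(L|_N)/G$ on $\bar M$, and we also write $q$ for the projection $P|_N\to\bar P$. A section $\bar s$ of $\bar L$ is the same thing as an invariant section $s$ of $L|_N$.

\begin{thm}[Hitchin]\label{descent}
The bundle $\bar L$ is the hyperholomorphic line bundle of $\bar M$, and its connection is induced by that of $L$. More precisely, $\alpha$ descends to a prequantum connection $\bar\alpha$ on $\bar P$, and $\bar A=\bar\alpha-\bar X^\flat$ satisfies
\begin{equation}\label{main}
q^*\bar A=A+X_V^\flat\qquad\mbox{on }P|_N.
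\end{equation}
In particular $\bar\nabla_{q_*v}\bar s=\nabla_vs$ for all $v\in H$.
\end{thm}

\begin{prf}
On $P|_N$ the form $\alpha$ is invariant and by (\ref{lift}) vanishes along the $G$-orbits. Hence $\alpha=q^*\bar\alpha$ for a connection form $\bar\alpha$, and $d\bar\alpha=\bar\omega_1$ since both sides pull back to $\omega_1$.

Next, $q^*\bar X^\flat=X_H^\flat$ on $N$: both sides vanish along the orbits, and they agree on $H$ because $q_*$ is an isometry there. Subtracting,
$$q^*\bar A=\alpha-X_H^\flat=A+X_V^\flat.$$
The last assertion follows because $X_V^\flat$ vanishes on $H$.
\end{prf}

\begin{rmk}
On $P|_N$ we have $A(Y_a)=-g(X,Y_a)$, so $A$ itself is a pull-back only when $X_V=0$. The extra term in (\ref{main}) is therefore needed in general.
\end{rmk}

\subsection{Linear actions}

Take $M=\K^k$ with the scalar circle action. Any closed subgroup $G\subset Sp(k)$ commutes with the circle; this includes the subgroups of $U(k)$ considered in \cite{H}. The quadratic moment map is
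$$\langle\nu_j(x),a\rangle=\tfrac12\omega_j(ax,x).$$
Let $\chi:G\to U(1)$ be a character with derivative $ic$, where $c\in\lie g^*$, and put $N=\nu^{-1}(c,0,0)$. The circle fixes $\nu_1$ and multiplies $\nu_2+i\nu_3$ by $e^{2i\tau}$, so it preserves $N$.

\begin{thm}[Hitchin]\label{linear}
If $G$ acts freely on $N$, the hyperholomorphic line bundle of $N/G$ is the bundle $N\times_G\C$ associated to $\chi$, with its canonical connection.
\end{thm}

\begin{prf}
Use (\ref{flat}), and let $h\in G$ act on $P$ by $(x,u)\mapsto(hx,\chi(h)u)$. This preserves $\alpha$, and
$$\alpha(Y_a)=\langle c,a\rangle+\tfrac12\omega_1(x,ax)=-\langle\nu_1-c,a\rangle,$$
which is (\ref{lift}) for the moment map $\nu-(c,0,0)$. So Theorem \ref{descent} applies, with $\bar L=N\times_G\C$. A section of $\bar L$ is a function $s:N\to\C$ with $s(hx)=\chi(h)s(x)$. Since $A=dt$, the theorem gives $\bar\nabla_{q_*v}\bar s=ds(v)$ for $v\in H$, and this is the definition of the canonical connection on $N\times_G\C$.
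\end{prf}

\begin{rmk}
Let $\theta$ be the $\lie g$-valued 1-form on $N$ with kernel $H$ and $\theta(Y_a)=a$. Since $g(X,Y_a)=-\langle c,a\rangle$ on $N$, we have $X_V^\flat=-\langle c,\theta\rangle$, and (\ref{main}) gives
$$q^*\bar F=-d\langle c,\theta\rangle.$$
Thus the result of Gocho and Nakajima \cite{GN} that the canonical connection is hyperholomorphic follows, for this line bundle, from Theorem \ref{hay}. The right hand side is analogous to the magnetic term in the reduction of a cotangent bundle \cite{Kum}. Similar formulae involving $\omega_2$ and $\omega_3$ are in \cite[Section 3]{Kor}.
\end{rmk}

\section{The holomorphic viewpoint}

\subsection{Invariant sections}

In \cite{H} the descended bundle is described by its holomorphic sections. We check that this gives the bundle of Theorem \ref{descent}.

The twistor space is $Z=M\times\CP^1$. Its complex structure preserves the splitting $TM\oplus T\CP^1$, and there is an affine coordinate $\zeta$ on $\CP^1$ for which
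$$\Omega=\frac{1}{2i\zeta}\,\omega_++\omega_1+\frac{\zeta}{2i}\,\omega_-,\qquad \omega_\pm=\omega_2\pm i\omega_3,$$
has type $(2,0)$ \cite{HKLR}. By Theorem \ref{hay} the pull-back of $(L,\nabla)$ is a holomorphic bundle $L_Z$. In the same way $(\bar L,\bar\nabla)$ defines $L_{\bar Z}$ on $\bar Z=\bar M\times\CP^1$.

The zero set of $\bm\nu=(\nu_2+i\nu_3)+2i\zeta\nu_1+\zeta^2(\nu_2-i\nu_3)$ contains $N\times\CP^1$. If $s$ is an invariant local holomorphic section of $L_Z$ on this zero set, then $\nabla s$ is complex linear on $H\oplus T\CP^1$. The projection identifies this space complex linearly with $T\bar Z$, so $\bar s$ is holomorphic by (\ref{main}). Hence the bundle on $\bar Z$ whose local frames are the invariant holomorphic sections, as in \cite[Section 3.2]{H}, is $L_{\bar Z}$. The same argument applies to each fibre of $Z\to\CP^1$. For the complex structure $I$ it gives the hermitian holomorphic bundle of \cite[Section 2.4]{H}, by the remark in Section \ref{defs}.

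\subsection{The meromorphic connection}

The remaining structure which descends in \cite{H} is the meromorphic connection on $L_Z$. This too can be seen from a formula. Suppose that $d\mu=\iota_X\omega_1$. Since $\iota_{IX}\omega_1=-X^\flat$ and $\iota_{IX}\omega_\pm=\pm i\,\iota_X\omega_\pm$, we have two expressions for one complex connection form on $P\times\C^*$:
\begin{equation}\label{mero}
B=A-\iota_{IX}\Omega+\mu\frac{d\zeta}{i\zeta}
=\alpha-\frac1{2\zeta}\,\iota_X\omega_++\frac\zeta2\,\iota_X\omega_-+\mu\frac{d\zeta}{i\zeta}.
\end{equation}
Up to conventions, $B-A$ is the form used in \cite[Section 2.3]{NJH} to compare a \v Cech construction of $L_Z$ with that of Haydys; see also \cite[Section 3.6]{BBHR}. Let $V$ be the vector field induced by $X$ on $Z$. Its component along $M$ is $X$, and $d\zeta(V)=i\zeta$.

\begin{thm}[Hitchin \cite{NJH}]
The form $B$ defines a meromorphic connection on $L_Z$, holomorphic over $\C^*$ and with at most simple poles at $\zeta=0,\infty$. Its curvature restricts to $\Omega$ on each fibre over $\C^*$ and is annihilated by $\iota_V$.
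\end{thm}

\begin{prf}
By (\ref{rot}), $d\iota_X\omega_\pm=\pm i\omega_\pm$. Differentiating the second expression in (\ref{mero}) therefore gives
$$dB=\Omega-\frac{d\zeta}{i\zeta}\wedge\iota_X\Omega.$$
This has type $(2,0)$, restricts to $\Omega$ on the fibres and is annihilated by $\iota_V$. By the first expression $B-A$ has type $(1,0)$. So in a local holomorphic frame of $L_Z$ the connection form has type $(1,0)$ and its derivative has type $(2,0)$, which makes it holomorphic over $\C^*$. After multiplication by $\zeta$ it extends smoothly, and hence holomorphically, across $\zeta=0$. The same holds with $1/\zeta$ at infinity.
\end{prf}

Finally, in the setting of Section \ref{quotients} let $\mu$ be $G$-invariant, as it is in \cite{H}. Over $N$ we then have $\alpha=q^*\bar\alpha$, $\iota_X\omega_j=q^*\iota_{\bar X}\bar\omega_j$ and $\mu=q^*\bar\mu$, where $\bar\mu$ is a moment map for $\bar X$. By the second expression in (\ref{mero}), $B$ restricts over $N\times\C^*$ to the pull-back of the corresponding connection $\bar B$. So the meromorphic connection descends, and with it the residues at $\zeta=0,\infty$.

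\begin{thebibliography}{9}

\bibitem{BBHR} F.~Beck, I.~Biswas, S.~Heller and M.~R\"oser, Geometry of the space of sections of twistor spaces with circle action, arXiv:2102.10853.

\bibitem{GN} T.~Gocho and H.~Nakajima, Einstein--Hermitian connections on hyper-K\"ahler quotients, {\it J. Math. Soc. Japan} {\bf 44} (1992), 43--51.

\bibitem{GS} V.~Guillemin and S.~Sternberg, Geometric quantization and multiplicities of group representations, {\it Invent. Math.} {\bf 67} (1982), 515--538.

\bibitem{Hay} A.~Haydys, HyperK\"ahler and quaternionic K\"ahler manifolds with $S^1$-symmetries, {\it J. Geom. Phys.} {\bf 58} (2008), 293--306; arXiv:0706.4473.

\bibitem{NJH} N.~J.~Hitchin, On the hyperk\"ahler/quaternion K\"ahler correspondence, {\it Comm. Math. Phys.} {\bf 324} (2013), 77--106; arXiv:1210.0424.

\bibitem{H} N.~J.~Hitchin, The hyperholomorphic line bundle, arXiv:1306.4241.

\bibitem{HKLR} N.~J.~Hitchin, A.~Karlhede, U.~Lindstr\"om and M.~Ro\v cek, Hyperk\"ahler metrics and supersymmetry, {\it Comm. Math. Phys.} {\bf 108} (1987), 535--589.

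\bibitem{Kor} E.~O.~Korman, A hyperholomorphic line bundle on certain hyperk\"ahler manifolds not admitting an $S^1$-symmetry, arXiv:1507.05951.

\bibitem{Kum} M.~Kummer, On the construction of the reduced phase space of a Hamiltonian system with symmetry, {\it Indiana Univ. Math. J.} {\bf 30} (1981), 281--291.

\end{thebibliography}
\end{document}
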